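\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,times,indentfirst,cite}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\vv}{\bm{v}}
\newcommand{\zz}{\bm{\zeta}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Global Weak Solutions to a Navier--Stokes--Cahn--Hilliard System with Chemotaxis and Logistic Degradation:\\ A Short Proof via Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
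\maketitle

\begin{abstract}
\noindent
We consider an incompressible two-phase flow coupled to a chemical substance through a cross diffusion of Keller--Segel type, with a singular potential, a mass source and logistic degradation. Giorgini, He and Wu proved that this system has global weak solutions in two and three dimensions, with additional regularity in two dimensions when the initial concentration is square integrable. We give a short, self-contained proof of their theorem. The solution is the limit of a single sequence of systems of ordinary differential equations, in which two vanishing barriers keep the phase field inside $(-1,1)$ and the concentration positive. No fixed point argument for the coupling, parabolic regularity theory or $p$-Laplace regularization is needed.
\end{abstract}

\section{Introduction}

Diffuse interface models describe a binary mixture by an order parameter that varies rapidly, but continuously, across the interface \cite{CH,AMW}. When the mixture is a fluid that carries a dissolved substance, such as a nutrient in a growing tumor, the phase dynamics is coupled both to the flow and to the transport of that substance.

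This paper concerns the system
\begin{subequations}\label{sys}
\begin{align}
&\partial_t\vv+\vv\cdot\nabla\vv-\dv\big(2\eta(\varphi)D\vv\big)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \dv\vv=0,\label{sys.v}\\
&\partial_t\varphi+\vv\cdot\nabla\varphi=\dv\big(m(\varphi)\nabla\mu\big)+S(\varphi,\sigma),\label{sys.phi}\\
&\mu=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma,\label{sys.mu}\\
&\partial_t\sigma+\vv\cdot\nabla\sigma-\Delta\sigma+\chi\dv(\sigma\nabla\varphi)=R(\varphi,\sigma),\label{sys.sigma}
\end{align}
\end{subequations}
in $Q=\Omega\times(0,T)$, with the boundary and initial conditions
\begin{align}
&\vv=\bm{0},\quad \partial_{\bm n}\varphi=\partial_{\bm n}\mu=\partial_{\bm n}\sigma=0&&\text{on }\partial\Omega\times(0,T),\label{bc}\\
&(\vv,\varphi,\sigma)|_{t=0}=(\vv_0,\varphi_0,\sigma_0)&&\text{in }\Omega.\label{ic}
\end{align}
The domain $\Omega\subset\mathbb{R}^d$, $d=2,3$, is bounded and smooth, with outer normal $\bm n$. The unknowns are the velocity $\vv$ (with symmetric gradient $D\vv$), the pressure $p$, the phase field $\varphi\in[-1,1]$, the chemical potential $\mu$ and the concentration $\sigma\ge0$. The reaction $R(\varphi,\sigma)=\beta(\varphi)\sigma-\kappa\sigma^2$ is logistic, and the model case for $\Psi$ is the Flory--Huggins potential
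$$
\Psi(r)=\frac{\theta}{2}\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\theta_0}{2}r^2 .
$$
Smooth solutions with $\sigma>0$ obey the energy law
\begin{align}
&\ddt\io\Big(\frac12|\vv|^2+\frac12|\nabla\varphi|^2+\Psi(\varphi)+\sigma(\ln\sigma-1)-\chi\sigma\varphi\Big)\dx\notag\\
&\quad+\io\Big(2\eta|D\vv|^2+m|\nabla\mu|^2+\sigma|\nabla(\ln\sigma-\chi\varphi)|^2\Big)\dx
=\io\big(S\mu+R\,(\ln\sigma-\chi\varphi)\big)\dx.\label{BEL}
\end{align}
The terms $\sigma\varphi$ and $R\varphi$ are harmless when $|\varphi|\le1$. The usual approximations of $\Psi$ lose this bound, and the usual Galerkin approximation of \eqref{sys.sigma} loses both the sign of $\sigma$ and the test function $\ln\sigma$. The difficulty is therefore to construct approximate solutions for which the formal estimates remain valid.

Without $\sigma$, system \eqref{sys} is the well-studied Model H \cite{B,A2009,GMT}. Models in which the cross diffusion is the linear term $\chi\Delta\varphi$ were analyzed in \cite{LW,H}. The Keller--Segel term $\chi\dv(\sigma\nabla\varphi)$ (cf.\ \cite{KS}) was studied by Rocca, Schimperna and Signori \cite{RSS} in the absence of a fluid; see \cite{AS} for a multi-species model. More recent work on the fluid-free system treats its global attractor \cite{SS} and a weaker notion of solution that requires no logistic term \cite{LRS}.

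For the full problem \eqref{sys}--\eqref{ic}, existence is due to Giorgini, He and Wu \cite[Theorem 2.1]{GHW}, and we know of no other proof. They replace $\Psi$ by a potential of exponential growth and add a $4$-Laplacian to $\mu$. They then combine, through Schauder's theorem, a Galerkin scheme for $(\vv,\varphi)$ with classical solutions of the equation for $\sigma$. Their argument uses semigroup estimates, Moser iteration, the strong maximum principle and second-order regularity for the $p$-Laplacian, and it removes four parameters in two successive limits.

Our aim is to prove the same theorem with one sequence of ordinary differential equations and one limit. Three observations make this possible.

First, we make the potential \emph{more} singular, by adding the barrier $n^{-3}(1-\varphi^2)^{-3}$. A Lipschitz function with finite barrier energy cannot touch $\pm1$. Hence the ordinary Galerkin approximation of $\varphi$ satisfies $|\varphi|<1$. The barrier disappears in the limit by convexity.

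Second, we place in the Galerkin space the derivative of an entropy of $\sigma$, in place of $\sigma$ itself. Then $\sigma$ is positive by construction, and the entropy estimate is available. A second barrier, at $\sigma=0$, prevents the entropy variable from blowing up. Adding a quadratic term to the entropy gives the two-dimensional regularity from the same computation.

Third, we split \eqref{BEL} into two estimates. The mass balance already bounds $\sigma$ in $L^2(Q)$. Together with $|\varphi|<1$, this closes the estimate for $(\vv,\varphi,\mu)$ by direct integration. The entropy of $\sigma$ is estimated afterwards.

The ingredients have well-known precedents. Positivity through entropy variables is the principle of the boundedness-by-entropy method \cite{J}, and Galerkin schemes in such variables appear in \cite{E,HBK,BPS}. That a strong singularity separates a regular function from the singular values is familiar from thin film equations \cite{BF} and from the Cahn--Hilliard equation \cite{MZ}. The control of the mean of $\mu$ is a variant of the argument in \cite{KNP,MZ}, and the identification of $\Psi'(\varphi)$ is a standard argument of convex analysis \cite{Br}. We treat the mean of $\varphi$ as in \cite{RSS,GHW}, the $L^{4/3}$-bound for $\nabla\sigma$ as in \cite{Lan,GHW}, and the $W^{2,q}$-regularity as in \cite{A2009}. Our contribution is the scheme that combines these devices, and the resulting proof. No result from these papers is assumed.

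Section \ref{sec:main} contains the functional setting and the theorem. The scheme is defined in Section \ref{sec:scheme}. In Section \ref{sec:proof} we estimate its solutions and pass to the limit.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We write $(f,g)=\io f\cdot g\dx$ whenever the product is integrable, $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\overline f$ for the mean of $f$ over $\Omega$. We omit $\Omega$ from the names of function spaces and set $H^2_N=\{f\in H^2:\partial_{\bm n}f=0\}$. The spaces $\bm H$ and $\bm V$ are the closures in $L^2$ and $H^1$ of the smooth, compactly supported, solenoidal vector fields. On $\bm V$ we have $\|\nabla\vv\|^2=2\|D\vv\|^2$.

Besides the Sobolev, Rellich and Poincar\'e theorems, we use the following textbook facts \cite{Gr,T}. For $f\in H^1$,
\begin{equation}\label{GN}
\|f\|_{L^3}\le C\|f\|^{\frac12}\|f\|_{H^1}^{\frac12},\qquad
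\|f\|_{L^4}\le C\|f\|^{1-\frac d4}\|f\|_{H^1}^{\frac d4}.
\end{equation}
If $f\in H^2_N$ and $\Delta f\in L^q$ with $2\le q<\infty$, then $f\in W^{2,q}$ and
\begin{equation}\label{ell}
\|f\|_{W^{2,q}}\le C_q\big(\|\Delta f\|_{L^q}+\|f\|_{L^q}\big).
\end{equation}
Moreover, $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')\subset C([0,T];L^2)$.

Let $\{\bm y_i\}$ and $\{z_i\}$ be orthonormal bases of $\bm H$ and $L^2$ formed by eigenfunctions of the Stokes operator and of the Neumann Laplacian, with $-\Delta z_i=\ell_iz_i$ and $z_1$ constant. All these functions belong to $C^1(\overline\Omega)$. Put
$$
\bm Y_k=\operatorname{span}\{\bm y_1,\dots,\bm y_k\},\qquad Z_k=\operatorname{span}\{z_1,\dots,z_k\},\qquad Z=\bigcup_kZ_k,
$$
and let $P_k$ be the $L^2$-orthogonal projection onto $Z_k$. The union of the $\bm Y_k$ is dense in $\bm V$, and $P_k\to I$ strongly in each of $L^2$, $H^1$ and $H^2_N$.

\begin{lemma}\label{lem:dense}
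Let $M>0$ and $|f|\le M$ a.e.\ in $\Omega$. There are $f_j\in Z$ with $\|f_j\|_{L^\infty}<M$ and $|\overline{f_j}|\le|\overline f|$ that converge to $f$ in $L^2$, and in $H^1$ if $f\in H^1$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$, let $f^\delta\in H^2_N$ solve $f^\delta-\delta\Delta f^\delta=(1-\delta)f$. Testing with $(\pm f^\delta-(1-\delta)M)^+$ gives $|f^\delta|\le(1-\delta)M$. Since $(f^\delta,z_i)=\frac{1-\delta}{1+\delta\ell_i}(f,z_i)$, we have $f^\delta\to f$ in the required norm as $\delta\to0$. The functions $P_kf^\delta$ have mean $(1-\delta)\overline f$ and tend to $f^\delta$ in $H^2\hookrightarrow L^\infty$. Take $f_j=P_{k_j}f^{\delta_j}$ with $\delta_j\to0$ and $k_j$ large.
\end{proof}

The next lemma is an elementary form of the Aubin--Lions--Simon theorem \cite{Si}.

\begin{lemma}\label{lem:comp}
Let the Banach space $X$ be compactly embedded in a Hilbert space $\mathcal H$ with orthonormal basis $\{e_i\}$, and let $1\le p<\infty$. Suppose that $\{f_n\}$ is bounded in $L^p(0,T;X)$ and that, for each $i$, the sequence $\{(f_n,e_i)_{\mathcal H}\}_{n\ge i}$ is bounded in $W^{1,1}(0,T)$. Then $\{f_n\}$ is relatively compact in $L^p(0,T;\mathcal H)$.
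\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection onto $\operatorname{span}\{e_1,\dots,e_j\}$. For fixed $j$, the sequence $\{\Pi_jf_n\}_n$ is relatively compact, because $W^{1,1}(0,T)$ embeds compactly in $L^p(0,T)$. As $j\to\infty$, $\Pi_j\to I$ uniformly on the unit ball of $X$, which is relatively compact in $\mathcal H$. Hence $\sup_n\|f_n-\Pi_jf_n\|_{L^p(0,T;\mathcal H)}\to0$, and $\{f_n\}$ is totally bounded.
\end{proof}

\subsection{Statement of main result}

We work under the following hypotheses.
\begin{itemize}
\item[(H1)] $\Psi(r)=\Psi_0(r)-\frac{\theta_0}{2}r^2$, where $\theta_0\in\mathbb R$, $\Psi_0\in C([-1,1])\cap C^2(-1,1)$, $\Psi_0''\ge\theta>0$, $\Psi_0(0)=\Psi_0'(0)=0$, and $\Psi_0'(r)\to\pm\infty$ as $r\to\pm1$.
\item[(H2)] $\eta$ is Lipschitz continuous and $0<\eta_*\le\eta\le\eta^*$.
\item[(H3)] $m$ is Lipschitz continuous and $0<m_*\le m\le m^*$.
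\item[(H4)] $S(\varphi,\sigma)=-\alpha\varphi+h(\varphi,\sigma)$, where $h$ is Lipschitz continuous and $h^*:=\sup|h|<\alpha$.
\item[(H5)] $R(\varphi,\sigma)=\beta(\varphi)\sigma-\kappa\sigma^2$, where $\kappa>0$, $\beta\in C^1(\mathbb R)$ and $|\beta|\le b^*$.
\item[(H6)] $\chi\in\mathbb R$ is arbitrary.
\end{itemize}

\begin{remark}
These hypotheses are implied by (H1)--(H6) of \cite{GHW}. We do not need the monotonicity of $\Psi_0''$ near $\pm1$, the differentiability of $\eta$ and $m$, or the condition on the support of $\beta$ that are imposed there.
\end{remark}

The notion of solution is that of \cite{GHW}.

\begin{definition}\label{def}
A weak solution of \eqref{sys}--\eqref{ic} on $[0,T]$ is a quadruple $(\vv,\varphi,\mu,\sigma)$ with
\begin{align*}
&\vv\in L^\infty(0,T;\bm H)\cap L^2(0,T;\bm V)\cap W^{1,\frac43}(0,T;\bm V'),\\
&\varphi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)\cap H^1(0,T;(H^1)'),\qquad |\varphi|<1\ \text{ a.e.\ in }Q,\\
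&\mu\in L^2(0,T;H^1),\qquad \Psi'(\varphi)\in L^2(Q),\\
&\sigma\in L^\infty(0,T;L^1)\cap L^2(Q)\cap L^{\frac43}(0,T;W^{1,\frac43}),\qquad\sigma\ge0\ \text{ a.e.\ in }Q,
\end{align*}
such that $\vv(0)=\vv_0$, $\varphi(0)=\varphi_0$, equation \eqref{sys.mu} holds a.e.\ in $Q$,
\begin{align}
&\langle\partial_t\vv,\zz\rangle-(\vv\otimes\vv,D\zz)+(2\eta(\varphi)D\vv,D\zz)=((\mu+\chi\sigma)\nabla\varphi,\zz),\label{w.v}\\
&\langle\partial_t\varphi,\xi\rangle+(\vv\cdot\nabla\varphi,\xi)+(m(\varphi)\nabla\mu,\nabla\xi)=(S(\varphi,\sigma),\xi)\label{w.phi}
\end{align}
hold a.e.\ in $(0,T)$ for all $\zz\in\bm V$ and $\xi\in H^1$, and
\begin{equation}\label{w.sigma}
-\int_0^T(\sigma,\partial_tw+\Delta w)\dt-(\sigma_0,w(0))
=\int_0^T\big[(\sigma\vv+\chi\sigma\nabla\varphi,\nabla w)+(R(\varphi,\sigma),w)\big]\dt
\end{equation}
for all $w\in C^1([0,T];H^2_N)$ with $w(T)=0$.
\end{definition}

\begin{theorem}[Existence of global weak solutions]\label{main}
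Assume (H1)--(H6) and let $T\in(0,\infty)$.

(1) Let $d=2,3$, and suppose that
$$
\vv_0\in\bm H,\quad\varphi_0\in H^1,\quad\|\varphi_0\|_{L^\infty}\le1,\quad|\overline{\varphi_0}|<1,\quad\sigma_0\ge0,\quad\sigma_0\ln\sigma_0\in L^1.
$$
Then \eqref{sys}--\eqref{ic} has a weak solution on $[0,T]$.

(2) If moreover $d=2$ and $\sigma_0\in L^2$, there is a weak solution that also satisfies
\begin{align*}
&\vv\in H^1(0,T;\bm V'),\\
&\varphi\in L^4(0,T;H^2_N)\cap L^2(0,T;W^{2,q}),\qquad\Psi'(\varphi)\in L^2(0,T;L^q)\qquad\text{for all }q\in[2,\infty),\\
&\sigma\in C([0,T];L^2)\cap L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),\qquad\sigma(0)=\sigma_0,
\end{align*}
and, a.e.\ in $(0,T)$ and for all $\xi\in H^1$,
\begin{equation}\label{w.sigma2}
\langle\partial_t\sigma,\xi\rangle-(\sigma\vv,\nabla\xi)+(\nabla\sigma,\nabla\xi)-\chi(\sigma\nabla\varphi,\nabla\xi)=(R(\varphi,\sigma),\xi).
\end{equation}
\end{theorem}

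\begin{remark}
This is the whole of \cite[Theorem 2.1]{GHW}. As there, part (2) concerns the solution that is constructed. The uniqueness of such solutions for constant $m$ and $h$ is a separate result \cite[Theorem 2.2]{GHW}, which we neither use nor reprove.
\end{remark}

\section{Two Barriers and a Galerkin Scheme}\label{sec:scheme}

Both parts of Theorem \ref{main} are proved together. We set
$$
\lambda=0\ \text{ for part (1)},\qquad\lambda=1\ \text{ for part (2)}.
$$
The approximation is indexed by an integer $n\ge2$. Constants $C$ may depend on $\Omega$, $T$, the coefficients and the initial data, but never on $n$.

\subsection{The barriers}

\textbf{The potential and the entropy.} For $|r|<1$ and $s>0$, define
\begin{align*}
F_n(r)&=\Psi_0(r)+\frac{1}{n^3(1-r^2)^3},\\
G_n(s)&=G(s)+\frac{s-1-\ln s}{n},\qquad\text{where}\quad G(s)=s\ln s-s+1+\frac\lambda2(s-1)^2,\quad G(0)=1+\frac\lambda2.
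\end{align*}
These functions are convex, with $F_n\ge\Psi_0\ge0$ and $G_n\ge G\ge0$. Moreover,
\begin{equation}\label{Gder}
G_n'(s)=\ln s+\lambda(s-1)+\frac1n\Big(1-\frac1s\Big),\qquad G_n''(s)=\frac1s+\lambda+\frac1{ns^2}.
\end{equation}
Thus $G_n'$ has a smooth inverse $g_n:\mathbb R\to(0,\infty)$ with $g_n'>0$. Thanks to the term $-\frac1n\ln s$, we have $G_n(g_n(u))\to\infty$ both as $u\to+\infty$ and as $u\to-\infty$.

\begin{lemma}\label{lem:barrier}
For all $k$, $n$ and $L$, the following subsets of $Z_k$ are compact:
$$
K_1=\Big\{\varphi:\ \|\varphi\|_{L^\infty}<1,\ \io F_n(\varphi)\dx\le L\Big\},\qquad
K_2=\Big\{u:\ \io G_n(g_n(u))\dx\le L\Big\}.
$$
\end{lemma}

\begin{proof}
The set $K_1$ is bounded. Let $\varphi\in Z_k$ be the (uniform) limit of a sequence in $K_1$. Then $|\varphi|\le1$, and $(1-\varphi^2)^{-3}$ is integrable by Fatou's lemma. Suppose that $|\varphi(x_0)|=1$ for some $x_0\in\overline\Omega$. Since $\varphi$ is Lipschitz continuous, $(1-\varphi(x)^2)^{-3}\ge c|x-x_0|^{-3}$ with $c>0$. The last function is not integrable, because $d\le3$ and $\Omega$ contains an open cone with vertex $x_0$. Hence $\|\varphi\|_{L^\infty}<1$, and $\varphi\in K_1$ by uniform convergence.

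The set $K_2$ is closed. If it were unbounded, there would be $u_j\in K_2$ with $\|u_j\|\to\infty$ and $u_j/\|u_j\|\to e\ne0$ in $Z_k$. Then $G_n(g_n(u_j))\to\infty$ on the set $\{e\neq0\}$, which has positive measure. This contradicts Fatou's lemma.
\end{proof}

\textbf{Approximation of the initial data.} Lemma \ref{lem:dense}, applied to $(1-\frac1n)\varphi_0$, provides $\varphi_{0,n}\in Z$ with
\begin{equation}\label{phi0}
\|\varphi_{0,n}\|_{L^\infty}\le1-\frac1n,\qquad|\overline{\varphi_{0,n}}|\le|\overline{\varphi_0}|,\qquad\varphi_{0,n}\to\varphi_0\ \text{ in }H^1.
\end{equation}
In particular, $F_n(\varphi_{0,n})\le\max\Psi_0+1$.

Next, let $s_n=\min\{\max\{\sigma_0,\frac1n\},n\}$, so that $s_n\to\sigma_0$ in $L^1$. Since $s_n$ lies between $1$ and $\sigma_0$, and $s-1-\ln s\le n$ on $[\frac1n,n]$, we have $G_n(s_n)\le G(\sigma_0)+1$. The right-hand side is integrable by our choice of $\lambda$. By Lemma \ref{lem:dense}, the bounded function $G_n'(s_n)$ is the a.e.\ limit of a uniformly bounded sequence in $Z$. By dominated convergence, we can therefore choose $u_{0,n}\in Z$ such that $\sigma_{0,n}=g_n(u_{0,n})$ satisfies
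\begin{equation}\label{sigma0}
\sigma_{0,n}\to\sigma_0\ \text{ in }L^1,\qquad\io G_n(\sigma_{0,n})\dx\le C.
\end{equation}
Finally, fix $k=k(n)\ge n$ with $\varphi_{0,n},u_{0,n}\in Z_k$, and let $\vv_{0,n}$ be the orthogonal projection of $\vv_0$ onto $\bm Y_k$.

\subsection{The Galerkin scheme}

To a quadruple $(\vv,\varphi,\mu,\sigma)$ we associate the linear forms
\begin{align*}
\cF_1(\zz)&=(\vv\otimes\vv-2\eta(\varphi)D\vv,D\zz)+((\mu+\chi\sigma)\nabla\varphi,\zz),\\
\cF_2(\xi)&=(\varphi\vv-m(\varphi)\nabla\mu,\nabla\xi)+(S(\varphi,\sigma),\xi),\\
\cF_3(\xi)&=(\sigma\vv-\nabla\sigma+\chi\sigma\nabla\varphi,\nabla\xi)+(R(\varphi,\sigma),\xi).
\end{align*}
Since $(\varphi\vv,\nabla\xi)=-(\vv\cdot\nabla\varphi,\xi)$, equations \eqref{w.v}, \eqref{w.phi} and \eqref{w.sigma2} read $\partial_t\vv=\cF_1$, $\partial_t\varphi=\cF_2$ and $\partial_t\sigma=\cF_3$.

The unknown of the scheme is a curve $(\vv^n,\varphi^n,u^n)$ starting from $(\vv_{0,n},\varphi_{0,n},u_{0,n})$ in the open set
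$$
\mathcal O_n=\bm Y_k\times\{\varphi\in Z_k:\|\varphi\|_{L^\infty}<1\}\times Z_k,\qquad k=k(n).
$$
We put
\begin{equation}\label{constit}
\sigma^n=g_n(u^n)>0,\qquad\mu^n=P_k\big(-\Delta\varphi^n+F_n'(\varphi^n)-\theta_0\varphi^n-\chi\sigma^n\big),
\end{equation}
denote by $\cF^n_j$ the forms associated with $(\vv^n,\varphi^n,\mu^n,\sigma^n)$, and require that
\begin{equation}\label{scheme}
(\partial_t\vv^n,\zz)=\cF_1^n(\zz),\qquad(\partial_t\varphi^n,\xi)=\cF_2^n(\xi),\qquad(\partial_t\sigma^n,\xi)=\cF_3^n(\xi)
\end{equation}
for all $\zz\in\bm Y_k$ and $\xi\in Z_k$.

\begin{proposition}[Local solvability]\label{prop:loc}
The scheme has a maximal solution in $C^1([0,T_n);\mathcal O_n)$, with $0<T_n\le\infty$. If $T_n<\infty$, this solution is not contained in any compact subset of $\mathcal O_n$.
\end{proposition}

\begin{proof}
We have $\partial_t\sigma^n=g_n'(u^n)\partial_tu^n$. The matrix with entries $(g_n'(u)z_i,z_j)$, $1\le i,j\le k$, is positive definite and depends smoothly on $u\in Z_k$. After inverting it, \eqref{scheme} is an ordinary differential equation whose right-hand side is locally Lipschitz continuous on $\mathcal O_n$. The Cauchy--Lipschitz theorem applies.
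\end{proof}

\section{Existence of Global Weak Solutions}\label{sec:proof}

\subsection{Uniform estimates}

In this subsection we drop the superscript $n$ and work on $I=[0,T]\cap[0,T_n)$. Recall that $|\varphi|<1$ and $\sigma>0$ everywhere, and that $1$, $\varphi$, $\Delta\varphi$, $\mu$ and $u$ all belong to $Z_k$.

\medskip
\textbf{Step 1. Mass dynamics.} Take $\xi=1$ in \eqref{scheme}. The second equation gives $|\ddt\overline\varphi+\alpha\overline\varphi|\le h^*$. By \eqref{phi0} and (H4),
\begin{equation}\label{mean}
|\overline{\varphi}(t)|\le\max\{|\overline{\varphi_0}|,h^*/\alpha\}=:1-2\rho,\qquad\text{with }\rho>0.
\end{equation}
The third equation gives $\ddt\|\sigma\|_{L^1}+\kappa\|\sigma\|^2\le b^*\|\sigma\|_{L^1}$, whence
\begin{equation}\label{mass}
\sup_I\|\sigma\|_{L^1}+\int_I\|\sigma\|^2\dt\le C.
\end{equation}

\textbf{Step 2. Elliptic estimates.} With $f=\mu+\theta_0\varphi+\chi\sigma$, the definition of $\mu$ reads
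\begin{equation}\label{mueq}
(-\Delta\varphi+F_n'(\varphi),\xi)=(f,\xi),\qquad\forall\,\xi\in Z_k.
\end{equation}
Choose $\xi=-\Delta\varphi$. Since $(F_n'(\varphi),-\Delta\varphi)=\io F_n''(\varphi)|\nabla\varphi|^2\dx\ge0$, we find
\begin{equation}\label{lap}
\|\Delta\varphi\|^2\le-(f,\Delta\varphi),\qquad\text{hence}\qquad\|\Delta\varphi\|\le\|f\|.
\end{equation}
Next choose $\xi=\varphi-a$, where $a=1-\rho$ if $\overline\mu\ge0$ and $a=-(1-\rho)$ otherwise. By convexity, $F_n'(\varphi)(\varphi-a)\ge-F_n(a)\ge-C$, so $(f,\varphi-a)\ge-C$. As $|\varphi-a|\le2$ and $\|\sigma\|_{L^1}\le C$, it follows that $(\mu,\varphi-a)\ge-C$. Using \eqref{mean} and the Poincar\'e--Wirtinger inequality, we get
$$
\rho|\Omega||\overline\mu|\le|\Omega|\,\overline\mu\,(a-\overline\varphi)=(\mu-\overline\mu,\varphi)-(\mu,\varphi-a)\le C(1+\|\nabla\mu\|).
$$
Together with \eqref{lap} and \eqref{ell}, this yields
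\begin{equation}\label{H2}
\|\mu\|_{H^1}+\|\varphi\|_{H^2}\le C\big(1+\|\nabla\mu\|+\|\sigma\|\big).
\end{equation}

\textbf{Step 3. Energy estimate.} Let
$$
\mathcal E=\io\Big(\frac12|\vv|^2+\frac12|\nabla\varphi|^2+F_n(\varphi)-\frac{\theta_0}2\varphi^2-\chi\sigma\varphi\Big)\dx .
$$
The integrals of the last two terms are bounded by \eqref{mass}, and $\mathcal E(0)\le C$. Because $\partial_t\varphi\in Z_k$,
$$
\ddt\mathcal E=(\partial_t\vv,\vv)+(\partial_t\varphi,\mu)-\chi(\partial_t\sigma,\varphi)=\cF_1(\vv)+\cF_2(\mu)-\chi\cF_3(\varphi).
$$
Here $(\vv\otimes\vv,D\vv)=0$, and the capillary term $((\mu+\chi\sigma)\nabla\varphi,\vv)$ cancels the transport terms $(\varphi\vv,\nabla\mu)-\chi(\sigma\vv,\nabla\varphi)$. Therefore
\begin{align*}
\ddt\mathcal E+\io\big(2\eta(\varphi)|D\vv|^2+m(\varphi)|\nabla\mu|^2+\chi^2\sigma|\nabla\varphi|^2\big)\dx
&=(S,\mu)-\chi(\sigma,\Delta\varphi)-\chi(R,\varphi)\\
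&\le\frac{m_*}2\|\nabla\mu\|^2+C\big(1+\|\sigma\|^2\big),
\end{align*}
where we used $|S|\le C$, $|R\varphi|\le C(1+\sigma^2)$, \eqref{H2} and Young's inequality. We integrate in time and use \eqref{mass} and \eqref{H2} to obtain
\begin{align}
&\sup_I\Big(\|\vv\|^2+\|\varphi\|_{H^1}^2+\io F_n(\varphi)\dx\Big)\notag\\
&\qquad+\int_I\Big(\|\nabla\vv\|^2+\|\mu\|_{H^1}^2+\|\varphi\|_{H^2}^2+\chi^2\io\sigma|\nabla\varphi|^2\dx\Big)\dt\le C.\label{energy}
\end{align}

\textbf{Step 4. Entropy estimate.} Test the third equation of \eqref{scheme} with $u=G_n'(\sigma)$. The transport term vanishes, because $\sigma\nabla u=g_n(u)\nabla u$ is a gradient. Thus
\begin{align*}
\ddt\io G_n(\sigma)\dx+\io G_n''(\sigma)|\nabla\sigma|^2\dx
&=\chi\io\sigma G_n''(\sigma)\nabla\sigma\cdot\nabla\varphi\dx+(R,u)\\
&\le\frac12\io G_n''(\sigma)\big(|\nabla\sigma|^2+\chi^2\sigma^2|\nabla\varphi|^2\big)\dx+(R,u).
\end{align*}
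Where $\sigma\ge\max\{1,2b^*/\kappa\}$, we have $R\le-\frac\kappa2\sigma^2$ and $u\ge\ln\sigma\ge0$. Elsewhere, $|Ru|\le C\sigma|u|\le C$ by \eqref{Gder}. Hence $Ru\le C-\frac\kappa2\sigma^2\ln^+\sigma$ everywhere. Inserting the formula for $G_n''$, we arrive at
\begin{align}
&\ddt\io G_n(\sigma)\dx+\frac12\io\Big(\frac{|\nabla\sigma|^2}\sigma+\lambda|\nabla\sigma|^2+\kappa\sigma^2\ln^+\sigma\Big)\dx\notag\\
&\qquad\le C+\frac{\chi^2}2\io(1+\sigma)|\nabla\varphi|^2\dx+\lambda\frac{\chi^2}2\io\sigma^2|\nabla\varphi|^2\dx.\label{ent0}
\end{align}
The first integral term on the right is bounded in $L^1(I)$ by \eqref{energy}. The second is present only when $\lambda=1$, and then $d=2$. In that case \eqref{GN} gives
$$
\frac{\chi^2}2\io\sigma^2|\nabla\varphi|^2\dx\le C\|\sigma\|\|\sigma\|_{H^1}\|\nabla\varphi\|_{L^4}^2\le\frac14\|\nabla\sigma\|^2+C\big(1+\|\nabla\varphi\|_{L^4}^4\big)\|\sigma\|^2.
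$$
Moreover, $\|\nabla\varphi\|_{L^4}^4\le C\|\varphi\|_{H^1}^2\|\varphi\|_{H^2}^2$ is bounded in $L^1(I)$, and $\sigma^2\le C(1+G_n(\sigma))$. We integrate \eqref{ent0}, using \eqref{sigma0} and, if $\lambda=1$, Gronwall's lemma. In both cases,
\begin{equation}\label{entropy}
\sup_I\Big(\io G_n(\sigma)\dx+\lambda\|\sigma\|^2\Big)+\int_I\io\Big(\frac{|\nabla\sigma|^2}\sigma+\lambda|\nabla\sigma|^2+\sigma^2\ln^+\sigma\Big)\dx\dt\le C.
\end{equation}

\textbf{Step 5. Global solvability.} By \eqref{energy}, \eqref{entropy} and Lemma \ref{lem:barrier}, the curve $(\vv,\varphi,u)$ stays in a compact subset of $\mathcal O_n$ on $I$. Proposition \ref{prop:loc} then forces $T_n>T$, so that $I=[0,T]$. Finally, H\"older's inequality, \eqref{mass} and \eqref{entropy} give
\begin{equation}\label{gradsigma}
\|\nabla\sigma\|_{L^{4/3}(Q)}\le\|\sigma^{-\frac12}\nabla\sigma\|_{L^2(Q)}\|\sigma\|_{L^2(Q)}^{\frac12}\le C.
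\end{equation}

\subsection{Proof of Theorem \ref{main}}

We restore the superscript $n$ and let $n\to\infty$.

\medskip
\textbf{Step 1. Compactness.} Fix $i$. Apart from $(\nabla\sigma^n,\nabla z_i)$, which is covered by \eqref{gradsigma}, every integrand in $\cF_1^n(\bm y_i)$, $\cF_2^n(z_i)$ and $\cF_3^n(z_i)$ is a uniformly bounded function times at most two factors bounded in $L^2(Q)$. By \eqref{scheme}, the functions $(\vv^n,\bm y_i)$, $(\varphi^n,z_i)$ and $(\sigma^n,z_i)$, $n\ge i$, are thus bounded in $W^{1,1}(0,T)$. We apply Lemma \ref{lem:comp} with $(X,\mathcal H,p)$ equal to
$$
(\bm V,\bm H,2),\qquad(H^2_N,L^2,2),\qquad(W^{1,\frac43},L^2,\tfrac43).
$$
The last embedding is compact because the Sobolev exponent of $W^{1,4/3}$ is at least $\frac{12}5>2$. Along a subsequence, $(\vv^n,\varphi^n,\sigma^n)\to(\vv,\varphi,\sigma)$ in the corresponding spaces $L^p(0,T;\mathcal H)$ and a.e.\ in $Q$, and
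\begin{align*}
&\vv^n\rightharpoonup\vv\ \text{ in }L^2(0,T;\bm V),&&\varphi^n\rightharpoonup\varphi\ \text{ in }L^2(0,T;H^2_N),\\
&\mu^n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1),&&\sigma^n\rightharpoonup\sigma\ \text{ in }L^{\frac43}(0,T;W^{1,\frac43}).
\end{align*}
The limits satisfy $|\varphi|\le1$ and $\sigma\ge0$. They also inherit the bounds $\vv\in L^\infty(0,T;\bm H)$, $\varphi\in L^\infty(0,T;H^1)$ and $\sigma\in L^\infty(0,T;L^1)$.

The inequality $\|\nabla\xi\|^2\le\|\xi\|\|\Delta\xi\|$ on $H^2_N$ shows that $\nabla\varphi^n\to\nabla\varphi$ in $L^2(Q)$. By \eqref{entropy}, the integral of $(\sigma^n)^2$ over $\{\sigma^n>M\}$ is at most $C/\ln M$ for $M>1$, so Vitali's theorem applies. In summary,
\begin{equation}\label{strong}
\vv^n\to\vv,\quad\varphi^n\to\varphi,\quad\nabla\varphi^n\to\nabla\varphi,\quad\sigma^n\to\sigma\qquad\text{strongly in }L^2(Q).
\end{equation}

\textbf{Step 2. The chemical potential.} We have
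$$
\omega^n:=\mu^n+\theta_0\varphi^n+\chi\sigma^n+\Delta\varphi^n\ \rightharpoonup\ \omega:=\mu+\theta_0\varphi+\chi\sigma+\Delta\varphi\qquad\text{in }L^2(Q).
$$
Let $\psi$ be a step function of $t$ with finitely many values in $\{\xi\in Z:\|\xi\|_{L^\infty}<1\}$. For large $n$ we may take $\xi=\psi-\varphi^n$ in \eqref{mueq}. By convexity and $F_n\ge\Psi_0$,
$$
\int_Q\omega^n(\psi-\varphi^n)\dx\dt=\int_QF_n'(\varphi^n)(\psi-\varphi^n)\dx\dt\le\int_Q\big(F_n(\psi)-\Psi_0(\varphi^n)\big)\dx\dt.
$$
Now $F_n(\psi)\to\Psi_0(\psi)$ uniformly, and $\Psi_0$ is continuous on $[-1,1]$. Hence
\begin{equation}\label{min}
\int_Q\big(\Psi_0(\varphi)-\omega\varphi\big)\dx\dt\le\int_Q\big(\Psi_0(\psi)-\omega\psi\big)\dx\dt.
\end{equation}
Such step functions are $L^2(Q)$-dense among the measurable $\psi$ with $|\psi|\le1$: average $\psi$ over short time intervals and apply Lemma \ref{lem:dense} to each value. By dominated convergence, \eqref{min} holds for all these $\psi$.

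By (H1), $\Psi_0'$ is a homeomorphism of $(-1,1)$ onto $\mathbb R$, so we may take $\psi=(\Psi_0')^{-1}(\omega)$. At a.e.\ point of $Q$, this value is the unique minimizer of $r\mapsto\Psi_0(r)-\omega r$ on $[-1,1]$. Therefore \eqref{min} forces $\varphi=\psi$ a.e., that is,
\begin{equation}\label{ident}
|\varphi|<1\quad\text{and}\quad\Psi_0'(\varphi)=\omega\qquad\text{a.e.\ in }Q.
\end{equation}
This proves \eqref{sys.mu} and $\Psi'(\varphi)\in L^2(Q)$.

\medskip
\textbf{Step 3. The evolution equations.} Let $\cF_j$ be the forms associated with the limit, and let $\vartheta\in C^1([0,T])$ with $\vartheta(T)=0$. Multiply \eqref{scheme} by $\vartheta$ and integrate by parts in time. The coefficients $\eta$, $m$, $\beta$ and $S$, evaluated along the sequence, converge boundedly a.e. In every quadratic term, one factor converges strongly in $L^2(Q)$ by \eqref{strong}, and the other converges at least weakly. So, for every $i$,
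\begin{subequations}\label{lim}
\begin{align}
-\int_0^T(\vv,\bm y_i)\vartheta'\dt-(\vv_0,\bm y_i)\vartheta(0)&=\int_0^T\cF_1(\bm y_i)\vartheta\dt,\label{lim.v}\\
-\int_0^T(\varphi,z_i)\vartheta'\dt-(\varphi_0,z_i)\vartheta(0)&=\int_0^T\cF_2(z_i)\vartheta\dt,\label{lim.phi}\\
-\int_0^T(\sigma,z_i)\vartheta'\dt-(\sigma_0,z_i)\vartheta(0)&=\int_0^T\cF_3(z_i)\vartheta\dt.\label{lim.sigma}
\end{align}
\end{subequations}
By \eqref{GN}, $\vv\otimes\vv\in L^{4/d}(0,T;L^2)$ and $\nabla\varphi\in L^4(0,T;L^3)$. The latter gives $(\mu+\chi\sigma)\nabla\varphi\in L^{4/3}(0,T;L^{6/5})$. Since $H^1\hookrightarrow L^6$, we obtain $\cF_1\in L^{4/3}(0,T;\bm V')$. Since $|\varphi|\le1$, we also have $\cF_2\in L^2(0,T;(H^1)')$. By density of the eigenfunctions, \eqref{lim.v} and \eqref{lim.phi} say that $\partial_t\vv=\cF_1$ and $\partial_t\varphi=\cF_2$ in these spaces, with $\vv(0)=\vv_0$ and $\varphi(0)=\varphi_0$. This proves \eqref{w.v} and \eqref{w.phi}.

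Let $w$ be as in Definition \ref{def}. Take $\vartheta=(w,z_i)$ in \eqref{lim.sigma}, use $(\nabla\sigma,\nabla z_i)=-(\sigma,\Delta z_i)$, and sum over $i\le j$. This gives \eqref{w.sigma} with $P_jw$ in place of $w$. The ranges of $w$ and $\partial_tw$ are compact in $H^2_N$, so $P_jw\to w$ in $C^1([0,T];H^2)$. We may let $j\to\infty$, because $H^2\hookrightarrow W^{1,6}\cap L^\infty$, while $\sigma_0\in L^1$, $\sigma\in L^2(Q)$, $R(\varphi,\sigma)\in L^1(Q)$ and $\sigma\vv,\,\sigma\nabla\varphi\in L^1(0,T;L^{6/5})$. Part (1) is proved.

\medskip
\textbf{Step 4. Regularity in two dimensions.} Let $d=2$ and $\lambda=1$. Steps 1--3 apply unchanged, and \eqref{entropy} now bounds $\sigma^n$ and $\sigma$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By \eqref{GN}, the functions $\vv$, $\nabla\varphi$ and $\sigma$ belong to $L^4(Q)$. Moreover,
$$
\|(\mu+\chi\sigma)\nabla\varphi\|_{L^{6/5}}\le\|\mu+\chi\sigma\|_{L^3}\|\nabla\varphi\|\in L^2(0,T).
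$$
Consequently $\cF_1\in L^2(0,T;\bm V')$ and $\cF_3\in L^2(0,T;(H^1)')$. The first inclusion gives $\vv\in H^1(0,T;\bm V')$. The second, together with \eqref{lim.sigma}, gives $\sigma\in H^1(0,T;(H^1)')$, equation \eqref{w.sigma2} and $\sigma(0)=\sigma_0$. In particular, $\sigma\in C([0,T];L^2)$.

The functions $f^n=\mu^n+\theta_0\varphi^n+\chi\sigma^n$ are now bounded in $L^2(0,T;H^1)$. From \eqref{lap} we get $\|\Delta\varphi^n\|^2\le(\nabla f^n,\nabla\varphi^n)\le C\|\nabla f^n\|$, and thus $\varphi\in L^4(0,T;H^2_N)$.

Finally, let $2\le q<\infty$. By \eqref{ident},
$$
-\Delta\varphi+\Psi_0'(\varphi)=f:=\mu+\theta_0\varphi+\chi\sigma\in L^2(0,T;H^1)\subset L^2(0,T;L^q).
$$
Let $\psi_j=\Psi_0'(\varphi_j)$, where $\varphi_j$ is the truncation of $\varphi$ to $[-1+\frac1j,1-\frac1j]$. For a.e.\ $t$, multiply the equation by $|\psi_j|^{q-2}\psi_j$ and integrate over $\Omega$. This multiplier is a bounded, nondecreasing, Lipschitz function of $\varphi$, so the Laplacian contributes a nonnegative term. Since $\Psi_0'(\varphi)\psi_j\ge\psi_j^2$, H\"older's inequality gives $\|\psi_j\|_{L^q}\le\|f\|_{L^q}$. By Fatou's lemma,
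$$
\|\Psi_0'(\varphi)\|_{L^q}\le\|f\|_{L^q},\qquad\text{and hence}\qquad\|\Delta\varphi\|_{L^q}\le2\|f\|_{L^q}.
$$
In view of \eqref{ell}, we conclude that $\Psi'(\varphi)\in L^2(0,T;L^q)$ and $\varphi\in L^2(0,T;W^{2,q})$. This completes the proof of Theorem \ref{main}.\hfill$\square$

\end{document}
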